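\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mF}{\mathsf{F}}
\newcommand{\mH}{\mathsf{H}}
\newcommand{\mI}{\mathsf{I}}
\newcommand{\mJ}{\mathsf{J}}
\newcommand{\mK}{\mathsf{K}}
\newcommand{\mM}{\mathsf{M}}
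\newcommand{\mE}{\mathsf{E}}
\newcommand{\mS}{\mathsf{S}}
\DeclareMathOperator{\tr}{tr}

\title{Roux schemes which attain the absolute bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{frontmatter}
\begin{abstract}
Gavrilyuk, Lansdown, Munemasa and Suda proved by computer that the association scheme of Hoggar's $64$ equiangular lines in $\C^8$ is determined by its parameters. We prove by hand that Hoggar's lines are the only $64$ equiangular lines in $\C^8$ which come from a roux scheme over any abelian group, and more generally the only ones whose normalised triple products are roots of unity of $2$-power order. For arbitrary $d$, we show that $d^2$ roux lines in $\C^d$ are tetrahedral, or are the Hesse lines, or have $d+1$ an odd square. We also show that $d^2$ equiangular lines in $\C^d$ carry an association scheme locally about every line if and only if they are the Hesse lines or their normalised triple products are fourth roots of unity. Exactly three such systems are covariant under a regular group.
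\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}
The absolute bound states that $\C^d$ contains at most $d^2$ equiangular lines. A system attaining it, with $d\geq2$, is called a \emph{SIC}. Three SICs are distinguished by their combinatorial structure: the \emph{tetrahedral lines} in $\C^2$, the \emph{Hesse lines} in $\C^3$, and \emph{Hoggar's lines} in $\C^8$ \cite{Hoggar}. Zhu \cite{Zhu} showed that these are the only doubly transitive SICs. Throughout, we identify systems of lines which are unitarily equivalent.

Hoggar's lines have unit representatives whose mutual inner products lie in $\{\pm\frac13,\pm\frac i3\}$. The $256$ multiples of these vectors by powers of $i$, with relations given by the inner products, form a $7$-class association scheme $\cH$, called \emph{Hoggar's scheme}. It is a roux scheme in the sense of Iverson and Mixon. We use the form of their definition given in \cite[Lemma 2.3]{IM}.

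\begin{dfn}\label{def:roux}
Let $G$ be a finite abelian group. Let $\mB$ be an $n\times n$ matrix over $\C[G]$ with zero diagonal and with $\mB_{ab}=\mB_{ba}^{-1}\in G$ for $a\neq b$. Then $\mB$ is a \emph{roux matrix} if
\[
\mB^2=(n-1)\mI+\sum_{g\in G}c_g\,g\mB
\]
for some numbers $c_g$. In the regular representation of $G$, the matrices $g\mI$ and $g\mB$ become the adjacency matrices of a \emph{roux scheme}. Linearly dependent lines are \emph{roux} if they have representatives with Gram matrix $\rho\mI+\alpha(\mB)$, for some roux matrix $\mB$, character $\alpha$ of $G$, and $\rho>0$.
\end{dfn}

Coutinho, Godsil, Shirazi and Zhan \cite{CGSZ} studied when the lines coming from abelian distance-regular covers of complete graphs attain the absolute bound. Iverson and Mixon \cite[Section 6.2]{IM} showed that this happens only for $d=3$, and proposed roux lines as a more promising source of SICs. They noted that the three SICs above are roux, as is every SIC whose signature matrix consists of fourth roots of unity.

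Gavrilyuk, Lansdown, Munemasa and Suda \cite{GLMS} constructed roux schemes $\cY\widehat\otimes G$ which carry a given association scheme $\cY$ in the neighbourhood of a vertex. They proved that every association scheme with the eigenmatrix of $\cH$ is isomorphic to $\cH$ \cite[Theorem 6.1]{GLMS}. Their proof uses a computer twice, first to establish triple regularity and then to classify the local scheme. They also expressed the hope that $\cH$ belongs to a family within their framework. In this paper we remove the assumptions on the group and the parameters from the uniqueness theorem, and determine which SICs the framework can contain.

In Section \ref{sec:dimension} we show that a roux SIC, over any abelian group, is tetrahedral, or is the Hesse SIC, or has dimension $d=t^2-1$ for an odd integer $t$ (Theorem \ref{thm:dimension}).

In Section \ref{sec:local} we characterise the SICs which carry an association scheme locally about every line, with no assumption on the number of classes and with no group given in advance. Apart from the Hesse lines, they are precisely the SICs whose normalised triple products are fourth roots of unity (Theorem \ref{thm:local}). For a roux SIC it is enough to have a local scheme about one line. For $d>3$ these SICs all come from schemes $\cY\widehat\otimes\Z_4$, and we give the eigenmatrix of $\cY$ as a function of $t$.

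In Section \ref{sec:unique} we prove our main result, Theorem \ref{thm:main}: a SIC in $\C^8$ which is roux, or whose normalised triple products have $2$-power order, consists of Hoggar's lines. The proof needs no computer and gives \cite[Theorem 6.1]{GLMS} as a special case. It completes the classification of roux SICs whenever $d<24$, or $d$ is a prime power, or $8\nmid d$. It also completes the classification, in all dimensions, of the group covariant SICs which carry an association scheme locally. We do not settle whether there are examples without group covariance, or roux SICs without a local scheme, for $d=24,48,80,\ldots$; see Remark \ref{rem:open}.

\section{Background}

\subsection{SICs and their phases}
We write $\mu_N$ for the group of $N$th roots of unity, $\mJ$ for an all-one matrix, and $\circ$ for the entrywise product. Inner products are linear in the second argument.

Let $\cL$ be a SIC in $\C^d$ whose lines are indexed by a set $X$, and put
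\[
n=d^2,\qquad t=\sqrt{d+1}.
\]
Choose representatives $\varphi_a$ with $\langle\varphi_a,\varphi_a\rangle=t$. Their Gram matrix is $\mK=t\mI+\mS$, where the \emph{signature matrix} $\mS$ has zero diagonal and off-diagonal entries of modulus $1$. It is well known that the matrices $\varphi_a\varphi_a^*$ form a basis of $\C^{d\times d}$ and that $\cL$ is a projective $2$-design (see \cite{RBSC}). In our scaling, the design property says that
\begin{equation}\label{eq:moments}
\sum_{x\in X}|\langle\varphi_x,v\rangle|^2=dt\langle v,v\rangle,\qquad
\sum_{x\in X}|\langle\varphi_x,v\rangle|^4=2d\langle v,v\rangle^2
\end{equation}
for all $v\in\C^d$. Polarising gives $\mK^2=dt\mK$ and
\begin{equation}\label{eq:design}
\sum_{x\in X}\mK_{ax}\mK_{bx}\mK_{xc}\mK_{xe}=d(\mK_{ac}\mK_{be}+\mK_{ae}\mK_{bc})\qquad(a,b,c,e\in X).
\end{equation}
In particular $(\mK\circ\mK)^2=2d(\mK\circ\mK)$.

The \emph{phase}, or normalised triple product, of distinct $a,b,c\in X$ is
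\[
\tau(a,b,c)=\mS_{ab}\mS_{bc}\mS_{ca}.
\]
It is independent of the representatives, is unchanged by a cyclic shift, and is inverted by a transposition. For four distinct indices we have
\begin{equation}\label{eq:cocycle}
\tau(b,c,x)\,\tau(c,a,x)\,\tau(a,b,x)=\tau(a,b,c).
\end{equation}
We say that $\mS$ is \emph{normalised at $z$} if $\mS_{za}=1$ for all $a\ne z$. This can always be arranged, and then $\mS_{ab}=\tau(z,a,b)$ for distinct $a,b\neq z$. Thus the phases determine $\cL$.

For $k\in\Z$, let $\mS^{(k)}$ have zero diagonal and off-diagonal entries $\mS_{ab}^k$, and put
\[
\delta_k(a,b)=\sum_{x\neq a,b}\tau(a,b,x)^k .
\]
The $(b,a)$ entry of $(\mS^{(k)})^2$ is $\delta_k(a,b)\mS_{ba}^k$ for $a\neq b$. We write $\delta_k$ when $\delta_k(a,b)$ is independent of $(a,b)$. In that case $\delta_k$ is real and
\begin{equation}\label{eq:quadratic}
(\mS^{(k)})^2=\delta_k\mS^{(k)}+(n-1)\mI .
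\end{equation}
The equations for $\mK$ and $\mK\circ\mK$ show that every SIC has
\begin{equation}\label{eq:delta}
\delta_0=n-2,\qquad\delta_{\pm1}=t(d-2),\qquad\delta_{\pm2}=-2 .
\end{equation}
So $\mH=\mI+\mS^{(2)}$ satisfies $\mH^2=n\mI$. This is the Hadamard matrix studied in \cite{ABFG}.

\begin{lem}\label{lem:triple}
Let $z,a,b$ be distinct, let $\mS$ be normalised at $z$, and put $s=\mS_{ab}$. Then
\[
\sum_{x\neq z,a,b}\mS_{ax}\mS_{bx}=d-1-t(s+\overline s),\qquad
\sum_{x\neq z,a,b}\mS_{ax}\mS_{xb}^2=(d-1)s-ts^2-t .
\]
\end{lem}
\begin{proof}
Apply \eqref{eq:design} to $(a,b,z,z)$ and to $(a,z,b,b)$, and remove the terms with $x\in\{z,a,b\}$.
\end{proof}

\subsection{Local schemes}
All association schemes are commutative, and we refer to \cite{BI} for their basic theory. Fix $z\in X$. Let $\mM_k$ be the matrix indexed by $X\setminus\{z\}$ with zero diagonal and off-diagonal entries $\tau(z,a,b)^k$.

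\begin{dfn}\label{def:local}
The SIC $\cL$ \emph{carries an association scheme locally about $z$} if $\mM_1$ lies in the Bose--Mesner algebra of some association scheme on $X\setminus\{z\}$.
\end{dfn}

That algebra then contains every $\mM_k$, since it is closed under entrywise products and conjugation. Suppose that $\cL$ comes from a roux scheme in which a thick neighbourhood of a vertex induces an association scheme, with any number of classes. Then $\mM_1$ is constant on the relations of that scheme, for the corresponding line $z$, so Definition \ref{def:local} is satisfied. In particular it covers every SIC obtained from a scheme $\cY\widehat\otimes G$ of \cite{GLMS}.

\subsection{Reduction modulo a prime}
The next lemma recovers a symplectic space from a Gram matrix of small rank.

\begin{lem}\label{lem:rank}
Let $\zeta\neq1$ be a root of unity whose order is a power of a prime $p$, and put $\varpi=\zeta-1$. Let $|X|=p^r$ with $r$ even, and let $\mC\in\Z[\zeta]^{X\times X}$ have rank at most $r+2$. Suppose that $\mC_{ab}\equiv\zeta^{\mA_{ab}}\pmod{\varpi^2}$ for an integer matrix $\mA$. Suppose also that, modulo $p$, the matrix $\mA$ is alternating and has distinct rows, one of which is zero. Then $X$ can be identified with $\F_p^r$ so that $\mA$ modulo $p$ is a non-degenerate alternating bilinear form.
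\end{lem}
\begin{proof}
Let $z$ index the zero row. We have $\mC_{ab}\equiv1+\mA_{ab}\varpi\pmod{\varpi^2}$. Subtract row $z$ of $\mC$ from each other row, divide those rows by $\varpi$, and reduce modulo $\varpi$. The resulting matrix over $\F_p$ has rank at most $r+2$, and its rows are the all-one vector and the non-zero rows of $\mA$. From now on regard $\mA$ as a matrix over $\F_p$. Its column $z$ is zero, so its row space does not contain the all-one vector. Thus its rank is at most $r+1$, and being even is at most $r$. Its $p^r$ distinct rows therefore make up the whole row space. On this space, $(u^\top\mA,v^\top\mA)\mapsto u^\top\mA v$ is a well-defined non-degenerate alternating form.
\end{proof}

\section{Restricting the dimension of roux SICs}\label{sec:dimension}

Call $\cL$ \emph{regular} if the multiset $\{\tau(a,b,x)\colon x\neq a,b\}$ is the same for all pairs $a\neq b$. Equivalently, every $\delta_k(a,b)$ is independent of $(a,b)$. This definition does not mention roots of unity, but it forces them. The following is related to the roux lines detector in \cite{IM}, and to the divisibility condition for cyclic covers in \cite[Theorem 9.2]{GH}.

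\begin{prop}\label{prop:regular}
A SIC is roux if and only if it is regular. In that case there is $\eta\in\{\pm1\}$ such that every phase satisfies $\tau^n=\eta$. A SIC is regular if it has at most five distinct phases, or if it carries an association scheme locally about every line.
\end{prop}
\begin{proof}
The equation in Definition \ref{def:roux} says that, for all $a\ne b$, each $g$ occurs exactly $c_g$ times among the products $\mB_{ab}\mB_{bx}\mB_{xa}$. Hence roux SICs are regular.

Suppose that $\cL$ is regular. Exchanging $a$ and $b$ shows that the multiset of phases on a pair is closed under inversion, so its product $\eta$ is $\pm1$. Normalise $\mS$ at $z$. Then $\prod_{x\neq a}\mS_{ax}=\eta$ for every $a\neq z$. For distinct $a,b\neq z$ it follows that
\[
\eta=\prod_{x\neq a,b}\mS_{ab}\mS_{bx}\mS_{xa}
=\mS_{ab}^{n-2}(\eta\mS_{ab})(\eta\mS_{ab})=\tau(z,a,b)^n .
\]
So the off-diagonal entries of $\mS$ lie in $\mu_{2n}$, and regularity says that $\mS$ is a roux matrix for this group.

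If there are at most five phases, then their multiplicities on any pair are determined by the five power sums \eqref{eq:delta}, through a Vandermonde system. Finally, suppose that $\cL$ carries a scheme locally about every line. The row sums $\delta_k(z,a)$ of the Hermitian matrix $\mM_k$ are then real and independent of $a$. Since $\delta_k(z,a)=\overline{\delta_k(a,z)}$, they are also independent of $z$.
\end{proof}

The Hesse lines are indexed by $\F_3^2$ and have $\mS_{ab}=-\omega^{\beta(a,b)}$ for $a\neq b$. Here $\omega$ is a primitive cube root of unity and $\beta$ is a non-degenerate alternating form. The tetrahedral lines are the only SIC in $\C^2$, and \eqref{eq:delta} shows that their phases are $\pm i$.

\begin{thm}\label{thm:dimension}
Let $\cL$ be a roux SIC in $\C^d$. Then $\cL$ consists of the tetrahedral lines or the Hesse lines, or else $t$ is an odd integer and $t\geq3$.
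\end{thm}
\begin{proof}
Suppose that $d>2$ is even. By Proposition \ref{prop:regular}, the number $\delta_1=t(d-2)$ lies in $\Q(\mu_{2n})$, and hence so does $t$. A prime dividing $d+1$ to an odd power would ramify in $\Q(t)$, and so would divide $2n$. Since $d+1$ is coprime to $2n$, it is an odd square.

Now suppose that $d$ is odd. Then $\eta\tau\in\mu_n$ for every phase $\tau$. The automorphism of $\Q(\mu_n)$ which squares each element of $\mu_n$ maps $\eta\delta_1$ to $\delta_2=-2$. Hence $\eta t(d-2)=-2$, which gives $d=3$ and $\eta=-1$.

Fix a pair $a\neq b$. The seven numbers $-\tau(a,b,x)$, together with two copies of $1$, are nine elements of $\mu_9$ with sum zero. As the minimal polynomial of a primitive ninth root of unity is $x^6+x^3+1$, they form three cosets of $\mu_3$, counted with multiplicity. Two of these cosets contain $1$. The third is closed under inversion, so it too is $\mu_3$.

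Normalise at $z$ and then replace $\varphi_z$ by $-\varphi_z$. We obtain $\mI-\mS=(\omega^{\mA_{ab}})$, where $\mA$ is alternating modulo $3$ and has row $z$ zero. By \eqref{eq:quadratic} we have $(\mI-\mS)^2=9\mI$, so the rows of $\mA$ are distinct modulo $3$. The matrix $-\mK=-2\mI-\mS$ has rank $3$ and is congruent to $\mI-\mS$ modulo $3$. Lemma \ref{lem:rank} with $r=2$ now shows that $\cL$ is the Hesse SIC.
\end{proof}

\section{Characterising SICs which carry association schemes locally}\label{sec:local}

We now determine which SICs fit the framework of \cite{GLMS}.

\begin{thm}\label{thm:local}
For a SIC $\cL$ in $\C^d$, the following are equivalent.
\begin{enumerate}
\item $\cL$ carries an association scheme locally about every line.
\item $\cL$ is roux and carries an association scheme locally about some line.
\item $\cL$ is the Hesse SIC, or all its phases lie in $\mu_4$.
\end{enumerate}
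If these hold and $d>3$, then $t$ is an odd integer and $\cL$ comes from the roux scheme $\cY\widehat\otimes\Z_4$, where $\cY$ has eigenmatrix
\begin{equation}\label{eq:eigen}
\frac14{\footnotesize\begin{bmatrix}
4&(d-2)(t-1)^2&d^2&(d-2)(t+1)^2&d^2\\
4&(t-1)(t+3)&-d&(t+1)(t-3)&-d\\
4&-(t-1)^2&d&-(t+1)^2&d\\
4&-(d-2)(t-1)&-d(1-it)&(d-2)(t+1)&-d(1+it)\\
4&-(d-2)(t-1)&-d(1+it)&(d-2)(t+1)&-d(1-it)
\end{bmatrix}}.
\end{equation}
The non-identity relations correspond to the phases $-1,i,1,-i$, in that order.
\end{thm}

For $t=3$ this is the eigenmatrix of the local scheme of $\cH$ in \cite[Example 3.8]{GLMS}. The proof rests on a recurrence for the eigenvalues of the matrices $\mS^{(k)}$. We derive it from the projection
\[
\mE=\frac1{dt}\Bigl(t\mI+\mM_1-\frac1t\mJ\Bigr),
\]
a form of which appears in \cite{AFF}. If $\cL$ is regular, let $\theta_k$ and $-\rho_k$ be the positive and negative roots of $x^2-\delta_kx-(n-1)$. By \eqref{eq:quadratic}, these are the eigenvalues of $\mS^{(k)}$.

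\begin{lem}\label{lem:walk}
Let $\cL$ be a roux SIC which carries an association scheme locally about $z$. Then $\mE$ and $\overline\mE$ are primitive idempotents of that scheme. For every $k\in\Z$,
\begin{equation}\label{eq:lambda}
\mM_k\overline\mE=\frac{t\delta_{k+1}-\delta_k}{d}\,\overline\mE
\qquad\text{and}\qquad
\theta_{k+1}\in\{t\theta_k,\ \theta_k/t\}.
\end{equation}
\end{lem}
\begin{proof}
Normalise at $z$. For $a\neq z$, the projection of $\varphi_a$ onto $\varphi_z^\perp$ is $\psi_a=\varphi_a-\varphi_z/t$. Let $\Psi$ have these vectors as columns. Then $\mE=\Psi^*\Psi/(dt)$, and $\Psi\Psi^*=dt\mI$ on $\varphi_z^\perp$ by \eqref{eq:moments}. So $\mE$ is an orthogonal projection of rank $d-1$ in the Bose--Mesner algebra.

A primitive idempotent below $\mE$ has the form $\Psi^*\Pi\Psi/(dt)$ for an orthogonal projection $\Pi$ on $\varphi_z^\perp$. Its diagonal is constant, so there is a constant $c$ with $\tr((\Pi-c\mI)\psi_a\psi_a^*)=0$ for all $a$. The $\psi_a\psi_a^*$ span all operators on $\varphi_z^\perp$, because the $\varphi_a\varphi_a^*$ span $\C^{d\times d}$. Hence $\Pi$ is scalar and $\mE$ is primitive, as is $\overline\mE$.

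It follows that $\mM_k\overline\mE=\lambda\overline\mE$ for some $\lambda$. Taking traces gives
\[
(d-1)\lambda=\sum_{a\neq b}\mS_{ab}^k\mE_{ab}=\frac{n-1}{dt}\Bigl(\delta_{k+1}-\frac{\delta_k}t\Bigr).
\]
Since $n-1=t^2(d-1)$, this is the first assertion of \eqref{eq:lambda}.

The row sums of $dt\mE$ are $t+\delta_1-(n-1)/t=0$. So a non-zero vector in the range of $\overline\mE$, extended by zero at $z$, is an eigenvector of $\mS^{(k)}$ for $\lambda$. Thus $\lambda$ is $\theta_k$ or $-\rho_k$. Substituting $\delta_k=\theta_k-\rho_k$ and $d=t^2-1$ gives, respectively,
\[
\delta_{k+1}=t\theta_k-\rho_k/t\qquad\text{or}\qquad\delta_{k+1}=\theta_k/t-t\rho_k .
\]
In each case the two positive terms have product $n-1$, so they are $\theta_{k+1}$ and $\rho_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Proposition \ref{prop:regular} shows that (i) implies (ii).

Assume (ii), with a local scheme about $z$, and normalise at $z$. By Theorem \ref{thm:dimension} we may suppose that $t\geq3$ is an odd integer. We have $\theta_2=d-1=t^2-2$. Since $\delta_3$ is a sum of roots of unity, $\theta_3$ is an algebraic integer, so it is not $(t^2-2)/t$. Lemma \ref{lem:walk} gives $\theta_3=t(d-1)$, and then $\theta_4\in\{n-1,d-1\}$. That is, $\delta_4\in\{n-2,-2\}$. If $\delta_4=n-2$, then every phase lies in $\mu_4$.

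Suppose that $\delta_4=-2$, and consider $\mH=\mI+\mS^{(2)}$. The characteristic vectors of $\{z\}$ and $X\setminus\{z\}$ span a space which is invariant under $\mH$ and $\overline\mH$, and on which they agree. On its orthogonal complement they act as $\mI+\mM_2$ and $\mI+\mM_{-2}$, which commute. Hence $(d\mI+\mH)/(2d)$ and $(d\mI+\overline\mH)/(2d)$ are commuting projections, and the trace of their product is an integer. But $\tr\mH=n$ and
\[
\tr(\mH\overline\mH)=\sum_{a,b}\mH_{ab}^2=n+2(n-1)+(n-1)\delta_4=n .
\]
So that trace is $(d^2n+2dn+n)/(4d^2)=(d+1)^2/4$. This is a contradiction, since $d$ is even. Thus (iii) holds.

Assume (iii). For the Hesse lines, $\mM_1$ is constant on the orbitals of $\mathrm{SL}(2,3)$ on the non-zero vectors of $\F_3^2$, when $z=0$. These form the scheme of \cite[Example 3.6]{GLMS}. Translations preserve phases, so (i) holds.

Suppose instead that the phases lie in $\mu_4$. Then $\cL$ is regular and $\delta_3=\delta_1$. Fix any $z$, normalise at $z$, and let $\cA$ be the span of $\mI,\mM_0,\ldots,\mM_3$. It is also spanned by $\mI$ and the adjacency matrices
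\begin{equation}\label{eq:adj}
\mA_g=\frac14\sum_{k=0}^3g^{-k}\mM_k\qquad(g\in\mu_4)
\end{equation}
of the relations $\tau(z,a,b)=g$. The product $\mM_j\mM_k$ has constant diagonal $\delta_{j-k}$. Put $s=\mS_{ab}$ for distinct $a,b\neq z$. The $(a,b)$ entry of $\mM_j\mM_k$ is $\delta_ks^k-1$ if $j=k$, and is $\delta_k-s^k$ if $j=0$. For $(j,k)=(1,3)$ and $(1,2)$ it is given by Lemma \ref{lem:triple}. All other cases follow by taking conjugates and adjoints. Every one of these entries is a polynomial in $s$ and $\overline s$ with real coefficients. So $\mM_j\mM_k$ lies in $\cA$ and is Hermitian, and hence $\mM_j$ and $\mM_k$ commute. Therefore $\cA$ is the Bose--Mesner algebra of a scheme $\cY$, proving (i).

Finally let $d>3$. The normalised matrix $\mS$, viewed as a roux matrix for $\mu_4$, is the matrix defining $\cY\widehat\otimes\Z_4$ in \cite[Theorem 3.2]{GLMS}. Substituting the row sums $\delta_k$ into \eqref{eq:adj} gives the first row of \eqref{eq:eigen}, so $\cY$ has four classes. On the vectors with sum zero, $\mM_0$ acts as $-1$, and $\mM_1$ acts as $t(d-1)$ on the range of $\mE$ and as $-t$ on its complement. The same holds for $\mM_3$ and $\overline\mE$. Also $\mM_2$ has eigenvalues in $\{d-1,-d-1\}$ on these vectors. By \eqref{eq:lambda}, $(\mM_1,\mM_2,\mM_3)$ acts on the range of $\overline\mE$ as $(-t,d-1,t(d-1))$. On the range of $\mE$ the triple is reversed. The two remaining non-trivial eigenspaces must then give $(-t,d-1,-t)$ and $(-t,-d-1,-t)$. Now \eqref{eq:adj} yields \eqref{eq:eigen}.
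\end{proof}

We call a SIC \emph{group covariant} if some group of permutations of its lines, each induced by a unitary map, acts regularly on the lines. The group need not be abelian.

\begin{prop}\label{prop:covariant}
A group covariant SIC with all phases in $\mu_4$ has $d=2$ or $d=8$.
\end{prop}
\begin{proof}
Let $d>2$. Such a SIC is roux and is not the Hesse SIC, so $t$ is an odd integer by Theorem \ref{thm:dimension}. Normalise $\mS$ and put $\Omega=\{g\varphi_a\colon g\in\mu_4,\ a\in X\}$. If a unitary map sends each $\varphi_a$ to $c_a\varphi_{a'}$, then all ratios $c_a/c_b$ lie in $\mu_4$. Hence a scalar multiple of the map preserves $\Omega$. Also a unitary map fixing every line is scalar. So the regular group lifts to a unitary group of order $4d^2$ with kernel $\mu_4$.

Suppose that an odd prime $p$ divides $d$, and let $P$ be a Sylow $p$-subgroup of this lift. Conjugation by $U\in P$ permutes the basis $\{\varphi_a\varphi_a^*\}$ of $\C^{d\times d}$, without fixed points if $U\neq\mI$. The trace of this conjugation is $|\tr U|^2$. So the character of $P$ on $\C^d$ vanishes off the identity, and $|P|$ divides $d$. This is impossible, as $|P|$ is the $p$-part of $d^2$. Thus $d=(t-1)(t+1)$ is a power of $2$, and $t=3$.
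\end{proof}

\section{The uniqueness of Hoggar's lines}\label{sec:unique}

Throughout this section, until the final corollaries, $d=8$ and $t=3$. Thus $\delta_1=18$ and $\delta_2=-2$.

\begin{thm}\label{thm:main}
For a set $\cL$ of $64$ equiangular lines in $\C^8$, the following are equivalent.
\begin{enumerate}
\item $\cL$ is unitarily equivalent to Hoggar's lines.
\item $\cL$ has at most five distinct phases.
\item $\cL$ carries an association scheme locally about every line.
\item $\cL$ is roux, for some abelian group.
\item Every phase of $\cL$ is a root of unity of $2$-power order.
\end{enumerate}
\end{thm}

We first deduce the theorem from Lemmas \ref{lem:fourth} and \ref{lem:unique}, which are proved afterwards.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The phases of Hoggar's lines lie in $\mu_4$, so (i) implies (ii), and it implies (iii) by Theorem \ref{thm:local}. By Proposition \ref{prop:regular}, each of (ii) and (iii) implies (iv), and (iv) implies that all phases lie in $\mu_{128}$. If (v) holds, then the phases lie in $\mu_4$ by Lemma \ref{lem:fourth}, and (i) follows from Lemma \ref{lem:unique}.
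\end{proof}

\begin{lem}\label{lem:fourth}
If the phases of a SIC in $\C^8$ have $2$-power order, then they lie in $\mu_4$.
\end{lem}
\begin{proof}
Suppose that the phases generate $\mu_N=\langle\zeta\rangle$, where $N\geq8$ is a power of $2$. Call $\zeta^j$ \emph{odd} or \emph{even} according to the parity of $j$, and use the same words for a triple according to its phase. There is at least one odd triple.

The field $\Q(\zeta)$ has automorphisms $\sigma\colon\zeta\mapsto-\zeta$ and $\sigma'\colon\zeta\mapsto\zeta^{1+N/4}$. Applying $\sigma$, we can split any rational linear relation among elements of $\mu_N$ into its odd and even parts. Since $\sigma'(\zeta^2)=-\zeta^2$, we can likewise split a relation among squares $g^2$ according to the parity of $g$. Let $T\colon\Q(\zeta)\to\Q$ be the trace divided by the degree. Then $T(\pm1)=\pm1$, and $T(g)=0$ for all other $g\in\mu_N$.

\emph{Step 1: pairs.} Fix $a\neq b$, and let $c_g$ count the $x$ with $\tau(a,b,x)=g$. Applying $T$ to $\delta_1$ and $\delta_2$ gives
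\[
c_1-c_{-1}=18,\qquad c_1+c_{-1}-c_i-c_{-i}=-2 .
\]
So exactly $24-3c_{-1}$ of the $62$ phases lie outside $\{1,\pm i\}$. This number is at least $c_{-1}$, whence $c_{-1}\leq6$. Writing $w(a,b)$ for the number of odd phases on the pair, we conclude that:
\begin{enumerate}[(a)]
\item at least six of the phases $\tau(a,b,x)$ lie outside $\{1,\pm i\}$;
\item $w(a,b)\leq24$, and if equality holds then every even $\tau(a,b,x)$ lies in $\{1,\pm i\}$.
\end{enumerate}

\emph{Step 2: identities for an odd triple.} Let $s=\tau(a_1,a_2,a_3)$ be odd. For each of the other $61$ indices $x$, put
\[
u_1=\tau(a_2,a_3,x),\qquad u_2=\tau(a_3,a_1,x),\qquad u_3=\tau(a_1,a_2,x).
\]
Then $u_1u_2u_3=s$ by \eqref{eq:cocycle}. Let $X_j$ be the set of $x$ for which only $u_j$ is odd, and let $X_0$ be the set for which all three are odd. These four sets partition the $61$ indices. With $y=|X_0|$, we have
\begin{equation}\label{eq:wsum}
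w(a_1,a_2)+w(a_2,a_3)+w(a_3,a_1)=3+(61-y)+3y=64+2y .
\end{equation}
We claim that whenever $\{j,k,l\}=\{1,2,3\}$,
\begin{equation}\label{eq:three}
\sum_{X_k\cup X_l}u_j=18,\qquad\sum_{X_j\cup X_0}u_j^2=-s^2,\qquad\sum_{X_j}u_k^2u_l=-3 .
\end{equation}
The first two follow by splitting $\sum u_j=18-s$ and $\sum u_j^2=-2-s^2$.

For the third, normalise at $z=a_3$ and write $a=a_1$, $b=a_2$. Then $s=\mS_{ab}$, $u_1=\mS_{xb}$ and $u_2=\mS_{ax}$. Conjugating the first identity of Lemma \ref{lem:triple} gives
\begin{equation}\label{eq:first}
\sum u_1\overline{u_2}=7-3s-3\overline s .
\end{equation}
The matrix $\mK'=\sigma(\mK)$ is Hermitian and satisfies $\mK'^2=24\mK'$, so it is the Gram matrix of some vectors $\varphi_x'$. The Gram matrix of the vectors $\varphi_x\otimes\varphi'_x$ is
\[
\mF=\mK\circ\mK'=9\mI+\mS^{(2+N/2)}=\sigma'(\mK\circ\mK),
\]
and so $\mF^2=16\mF$. The vector with entries $\mK_{xa}\mK'_{xb}=\langle\varphi_x\otimes\varphi_x',\varphi_a\otimes\varphi_b'\rangle$ lies in the column space of $\mF$. Hence $\sum_{x\in X}\mF_{zx}\mK_{xa}\mK'_{xb}=16$. The terms with $x=z,a,b$ are $9$, $-3s$ and $3\overline s$, so
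\begin{equation}\label{eq:second}
\sum\sigma(u_1)\overline{u_2}=7+3s-3\overline s .
\end{equation}
Subtracting \eqref{eq:second} from \eqref{eq:first} gives $\sum_{X_1\cup X_0}u_1\overline{u_2}=-3s$. The odd part of this relation is $\sum_{X_1}u_1\overline{u_2}=-3s$. Substituting $u_1=s\overline{u_2u_3}$ and conjugating gives $\sum_{X_1}u_2^2u_3=-3$. A permutation of $a_1,a_2,a_3$ permutes the $u_j$, and inverts them all if it is odd. So \eqref{eq:three} follows.

\emph{Step 3: an inequality.} For $u,v\in\mu_N$ put
\[
f(u,v)=(1-u)(1-v)(1-uv)=1-u-v+u^2v+uv^2-u^2v^2 .
\]
We claim that $T(f(u,v))\geq0$. If one of $u,v,uv$ is $1$, then $f=0$. If $u=-1$, then $f=2(1-v^2)$, and similarly if $v=-1$. If $uv=-1$, then $f=2(\overline u-u)$. The claim holds in all these cases. Otherwise $T(u)=T(v)=0$ and $T(u^2v^2)\leq0$. Moreover $u^2v$ and $uv^2$ cannot both be $\pm1$, since that would give $u^3=\pm1$ and hence $u=\pm1$. So the claim holds here too.

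Now sum $f(u_k,u_l)$ over $x\in X_j$ and $j=1,2,3$, where $\{j,k,l\}=\{1,2,3\}$. Using \eqref{eq:three} and $u_k^2u_l^2=s^2\overline{u_j}^2$, we find that the total is
\[
(61-y)-54-18+3+\sum_{j=1}^3\sum_{X_0}s^2\overline{u_j}^2 .
\]
Applying $T$ gives $0\leq-8-y+3y$, so $y\geq4$. By \eqref{eq:wsum} and (b), every odd triple therefore has $y=4$, and has $w=24$ on each of its pairs. In particular $w$ takes only the values $0$ and $24$.

\emph{Step 4: conclusion.} Call $x$ a \emph{twin} of $a$ if $x=a$ or $w(a,x)=0$. By \eqref{eq:cocycle}, every index $a$ lies in an odd triple $\{a,b,c\}$. Choose $e$ in the set $X_0$ of this triple. All four triples in $\{a,b,c,e\}$ are odd, so none of $b,c,e$ is a twin of $a$. By \eqref{eq:cocycle} again, every twin of $a$ lies in the set $X_0$ of the odd triple $\{b,c,e\}$. Hence $a$ has at most four twins.

Suppose that $w(a,a')=0$ for some $a\neq a'$. By (a), there is an $x$ which is not a twin of $a$ and has $\tau(a,a',x)\notin\{1,\pm i\}$. Then $w(a,x)=24$, while $\tau(a,x,a')$ is even and lies outside $\{1,\pm i\}$. This contradicts (b).

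So $w=24$ on every pair, and $\delta_{N/2}=62-48=14$. By \eqref{eq:quadratic}, the eigenvalues of the integer matrix $\mS^{(N/2)}$ are $7\pm4\sqrt7$. Being algebraic conjugates, they have equal multiplicities. This is impossible, since the matrix has trace zero.
\end{proof}

A symplectic structure on Hoggar's lines is well known; see \cite{Stacey}. In the next proof we show that it is forced by the phases, and use it to find a basis with respect to which all the lines are determined.

\begin{lem}\label{lem:unique}
Up to unitary equivalence, there is exactly one SIC in $\C^8$ whose phases lie in $\mu_4$.
\end{lem}
\begin{proof}
Normalise $\mS$ at some line. From now on we rescale representatives only by elements of $\mu_4$, so the off-diagonal entries of $\mS$ remain in $\mu_4$.

\emph{Step 1: the symplectic space.} Write $\mI+\mS=(i^{\mA_{ab}})$. Then $\mH=((-1)^{\mA_{ab}})$ is invertible, so the rows of $\mA$ are distinct modulo $2$. The matrix $\mK$ has rank $8$ and is congruent to $\mI+\mS$ modulo $2$. Apply Lemma \ref{lem:rank} with $\zeta=i$ and $r=6$. It identifies $X$ with $\F_2^6$, equipped with a non-degenerate alternating form $\beta$, so that
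\begin{equation}\label{eq:symp}
\tau(a,b,c)^2=(-1)^{\beta(a+c,\,b+c)} .
\end{equation}
Call a triple \emph{real} if its phase is $\pm1$, and \emph{negative} if its phase is $-1$. By \eqref{eq:delta}, each pair lies in $24$ triples of phase $1$ and $6$ of phase $-1$. So one fifth of the real triples are negative.

Call a coset of a $3$-dimensional totally isotropic subspace a \emph{block}. By \eqref{eq:symp}, all $56$ triples in a block are real. Each real triple lies in exactly three blocks, since a $2$-dimensional totally isotropic subspace lies in three $3$-dimensional ones. The average number of negative triples in a block is therefore $56/5$, which is less than $12$.

\emph{Step 2: some block has no negative triple.} It suffices to show that a block $D$ containing a negative triple $\{a,b,c\}$ contains at least twelve. Rescale so that $\mS_{ab}=\mS_{bc}=\mS_{ca}=-1$. The vector $v=\varphi_a+\varphi_b+\varphi_c$ has $\langle v,v\rangle=3$. Put $\nu_x=|\langle\varphi_x,v\rangle|^2$. Each $\langle\varphi_x,v\rangle$ is a Gaussian integer congruent to $1$ modulo $1+i$, so $\nu_x\geq1$. Also $\nu_x\leq9$ by the Cauchy--Schwarz inequality. By \eqref{eq:moments} we have $\sum\nu_x=72$ and $\sum\nu_x^2=144$, whence
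\[
\sum_{x\in X}(\nu_x-1)(9-\nu_x)=720-144-576=0 .
\]
Thus every $\nu_x$ is $1$ or $9$, and exactly one index $e$ has $\nu_e=9$. Then $\varphi_e$ is a multiple of $v$. Since $v$ has inner product $1$ with each of $\varphi_a,\varphi_b,\varphi_c$, we have $e\notin\{a,b,c\}$, and we may rescale so that $\varphi_e=-v$. All four triples in $\{a,b,c,e\}$ are then negative.

For $x\in D\setminus\{a,b,c,e\}$, rescale $\varphi_x$ so that $\mS_{xa},\mS_{xb},\mS_{xc}$ are real. Since
\[
\mS_{xa}+\mS_{xb}+\mS_{xc}+\mS_{xe}=0,
\]
the entry $\mS_{xe}$ is real as well. By \eqref{eq:symp}, $a+e$ is therefore orthogonal to the subspace $a+D$. This subspace is its own orthogonal complement, so $e\in D$. For each of the four remaining $x\in D$, two terms of the displayed sum are $1$ and two are $-1$. So $x$ forms a negative triple with two of the pairs in $\{a,b,c,e\}$. This gives $4+4\cdot2=12$ negative triples in $D$.

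\emph{Step 3: coordinates.} Let $D$ be a block with no negative triple. After rescaling, the vectors $\varphi_a$ with $a\in D$ have Gram matrix $2\mI+\mJ$, so they form a basis of $\C^8$. For $x\notin D$, the vector $\varphi_x$ is determined by $s_x=(\mS_{ax})_{a\in D}\in\mu_4^D$. Let $m_x$ be the sum of the entries of $s_x$. As $(2\mI+\mJ)^{-1}=\frac12(\mI-\frac1{10}\mJ)$, we have
\begin{equation}\label{eq:coords}
2\mK_{xy}=s_x^*s_y-\frac{\overline{m_x}m_y}{10}\qquad(x,y\notin D).
\end{equation}
Taking $y=x$ gives $|m_x|^2=20$.

Fix $b\in D$. By \eqref{eq:symp}, $(\mS_{ax}/\mS_{bx})^2=(-1)^{\beta(a+b,x+b)}$ for $a\in D$. The exponent is a non-constant affine function of $a$, because $x\notin D$. So the real entries of $s_x$ occupy an affine plane of $D$, and the imaginary entries occupy the parallel plane. The real and imaginary parts of $m_x$ thus lie in $\{0,\pm2,\pm4\}$, and their absolute values must be $4$ and $2$ in some order. After rescaling $\varphi_x$, it follows that for some sign $\varepsilon$:
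\begin{quote}
$s_x$ equals $1$ on an affine plane of $D$, equals $-\varepsilon i$ at one further point, and equals $\varepsilon i$ at the remaining three points.
\end{quote}
In particular $m_x=4+2\varepsilon i$. If $x$ and $y$ had opposite signs, then $\overline{m_x}m_y/10=(12\pm16i)/10$ would not be a Gaussian integer, contrary to \eqref{eq:coords}. So all $56$ indices outside $D$ have the same sign. For a given sign there are only $14\cdot4=56$ vectors of the above form, so all of them occur. Hence $\cL$ is equivalent to one of two systems, determined by $\varepsilon$, and these are complex conjugates of each other.

\emph{Step 4: the two systems are equivalent.} It remains to exhibit one SIC with phases in $\mu_4$ which is equivalent to its conjugate. We use the construction of Jedwab and Wiebe \cite{JW}. Let $(h_{uv})$ be a symmetric real Hadamard matrix of order $8$ with columns $\boldsymbol h_u$, and let $\boldsymbol e_v$ be the standard basis vectors. Put $\kappa=-2+2i$ and $\xi_{uv}=\boldsymbol h_u+\kappa h_{uv}\boldsymbol e_v$. Then
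\[
\langle\xi_{uv},\xi_{u'v'}\rangle
=8[u=u']+\kappa h_{uv'}h_{u'v'}+\overline\kappa h_{uv}h_{u'v}+8[v=v']h_{uv}h_{u'v},
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. This equals $12$ if $(u,v)=(u',v')$ and lies in $4\mu_4$ otherwise. So the $\xi_{uv}$ span a SIC with phases in $\mu_4$. Since $8/\kappa=\overline\kappa$, the unitary matrix $(h_{uv})/\sqrt8$ maps $\xi_{uv}$ to $(\kappa h_{uv}/\sqrt8)\,\overline{\xi_{vu}}$, as required.
\end{proof}

We can now characterise Hoggar's scheme by a single multiplicity.

\begin{cor}\label{cor:scheme}
A roux scheme on $256$ vertices, with thin radical of order $4$ and with a primitive idempotent of rank $8$, is isomorphic to $\cH$.
\end{cor}
\begin{proof}
Let $\mB$ be its roux matrix, of order $64$, for a group $G$ of order $4$. Decomposing the regular representation of $G$ shows that, for some character $\alpha$, one of the two eigenvalues of $\alpha(\mB)$ has multiplicity $8$. So one of $\pm\alpha(\mB)$ is the signature matrix of a SIC in $\C^8$ with phases in $\mu_4$. This SIC is Hoggar's by Lemma \ref{lem:unique}. It has non-real phases, so $\alpha$ is an isomorphism from $G$ to $\mu_4$. Multiplying $\mB$ by the involution of $G$ only relabels the relations, so we may assume that the sign is positive. The scheme is then the one defined by inner products on $\{g\varphi_a\colon g\in\mu_4,\ a\in X\}$, which is $\cH$.
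\end{proof}

A scheme with the eigenmatrix of $\cH$ is roux by \cite[Theorem 4.3]{GLMS}, so Corollary \ref{cor:scheme} contains \cite[Theorem 6.1]{GLMS}. Combining our results in all dimensions gives the following.

\begin{cor}\label{cor:three}
Let $\cL$ be a SIC in $\C^d$. Suppose that one of the following holds.
\begin{enumerate}
\item $\cL$ is roux, and $d+1$ is not the square of an odd integer $t\geq5$. The latter condition holds if $d<24$, if $d$ is a prime power, or if $8\nmid d$.
\item $\cL$ is group covariant and carries an association scheme locally about some line.
\end{enumerate}
Then $\cL$ consists of the tetrahedral lines, the Hesse lines, or Hoggar's lines.
\end{cor}
\begin{proof}
Case (i) follows from Theorems \ref{thm:dimension} and \ref{thm:main}. In case (ii), covariance gives a local scheme about every line. Now apply Theorem \ref{thm:local}, Proposition \ref{prop:covariant} and Lemma \ref{lem:unique}.
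\end{proof}

\begin{remark}\label{rem:open}
We have not proved that these three are the only roux SICs. Any other has $d=t^2-1$ with $t\geq5$ odd. By Theorem \ref{thm:local}, a further SIC which carries an association scheme locally about every line would give a scheme with eigenmatrix \eqref{eq:eigen}, the smallest case having $575$ vertices. We do not know whether such a scheme exists. The question resembles the existence problem for tight spherical $5$-designs in dimension $t^2-2$, for which see \cite{BMV,Xu}. We also do not know whether Theorem \ref{thm:main}(v) can be weakened to allow roots of unity of arbitrary order.
\end{remark}

\end{document}
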